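# Gauge-Invariant Resummation of Two-Point Correlation Functions with Physical Thresholds to All Orders

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A self-energy that is to be Dyson summed in a gauge theory should be analytic and multiplicatively renormalizable, obey tree-level Ward identities, run with the gauge coupling, and possess only physical poles and thresholds. The pinch technique meets these requirements at one loop. We show that its established all-order extension does not. At two loops the $WW$ branch point lies at ${\rm Im}\sqrt s=-\Gamma_W/2$ instead of $-\Gamma_W$, and no real adjustment of the gauge parameters moves it back. We then construct an extension that meets all the requirements at every order. It is defined by demanding that the fully dressed propagators take the 't Hooft–Feynman form, which determines a non-local, background-covariant gauge fixing with no free parameter. The proof covers $SU(3)\times SU(2)\times U(1)$ with one Higgs doublet; for chiral fermions it assumes an invariant regularization. The two-loop correction to the pinch technique is derived in closed form for the $SU(2)$ Higgs model and for QCD.

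PACS nos.: 11.15.Bt, 11.15.Ex, 11.10.Gh, 14.70.Fm

## 1 Introduction

Near a resonance, fixed-order perturbation theory fails, and a self-energy has to be summed to all orders. In a non-Abelian theory, every gauge artifact of that self-energy is then summed as well, while the vertex and box graphs that would cancel it are truncated. One therefore needs a self-energy that is well behaved by itself.

Papavassiliou and Pilaftsis [1] turned this need into six requirements, which we use in the following form.

- **(i) Resummability.** The function must arise from a decomposition of the $S$-matrix in which it forms Dyson chains.
- **(ii) Analyticity.** It must obey a dispersion relation (DR) with at most two subtractions.
- **(iii) Unitarity.** In the operational sense of Section 3 of [1], it must be embeddable in $S$-matrix elements and have no unphysical thresholds. Beyond one loop, the position of a threshold receives radiative corrections. We call it physical if it equals $(\sum_i\sqrt{s_i})^2$, where the $s_i$ are the poles of physical particles, complex for unstable ones [2].
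- **(iv) Gauge invariance.** It must contain no gauge-fixing parameter (GFP) and obey the Ward identities (WIs) of the classical action. Multiplied by the squared coupling, the propagator must be renormalization-group (RG) invariant, as in QED.
- **(v) Multiplicative renormalization.**
- **(vi) Position of the pole.** The physical pole must not be shifted.

They showed that the pinch technique (PT) [3] satisfies all six at one loop. At that order the PT coincides with the background field gauge (BFG) for $\xi_Q=1$ [4], and other values of $\xi_Q$ violate (iii). Higher orders were left open.

The PT was later extended to two loops and to all orders, in QCD and in the electroweak theory [5, 6, 7]. The outcome is again the BFG with $\xi_Q=1$. The absence of unphysical thresholds is counted among the properties of these functions [6, 7], although, as far as we know, it has been verified for massive gauge bosons only at one loop.

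One difficulty is already known. The parameter $\xi_Q$ runs, so the BFG two-point function is not an RG invariant. Häußling, Kraus and Sibold [8] built an invariant combination, but found that it depends on a reference value of the GFP. The Landau gauge avoids the running [9], but in a broken theory it violates (iii) at one loop.

In this paper we establish two results.

**(A)** For an unstable gauge boson, the two-loop PT self-energy violates (iii). So does every BFG with real, constant parameters that reproduces the PT at one loop.

**(B)** There is a parameter-free construction that coincides with the PT at one loop and satisfies (i)–(vi) to all orders.

Several ingredients have precedents. Radiative corrections are known to spoil the simple pole structure of the unphysical propagators [10]; result (A) shows that the damage survives in the PT self-energy. Momentum-dependent gauge parameters are familiar from Abelian Schwinger–Dyson equations [11]. Non-local invariant Lagrangians, with a local gauge fixing, have been used to model finite widths [12]. Here the invariant action is left untouched, and a non-local gauge fixing is determined self-consistently. Our renormalization proof uses a cohomological result of Barvinsky et al. [13].

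The paper is organized as follows. Section 2 collects the identities we need. In Section 3 we derive (A). The construction is given in Section 4, and (B) is proved in Sections 5 and 6. Sections 7 and 8 contain explicit two-loop results for the broken and unbroken theories. In Section 9 we discuss uniqueness, and Section 10 contains our conclusions.

## 2 The background field gauge and BRS identities

In this section we fix our assumptions and recall identities that hold for any linear background gauge fixing, local or not.

We consider $SU(3)\times SU(2)\times U(1)$ with one Higgs doublet $\Phi$, broken at tree level, and anomaly-free fermions. QCD and the $SU(2)$ Higgs model follow by deleting fields. We work in Euclidean space with $d=4-2\epsilon$, and $s=-q^2$.

All statements concern formal series in the loop parameter $\hbar$, for generic masses. Infrared singularities on the mass shell of charged particles are regulated dimensionally. The all-order statements rest on one hypothesis:

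**(R)** The regularization preserves gauge invariance.

Dimensional regularization satisfies (R) when no $\gamma_5$ appears in the action. For chiral fermions, (R) is an assumption. Result (A) does not need it.

Let $\phi=(A,\Phi,\psi)$, let $\hat\phi=(\hat A,\hat\Phi)$ be the background, and set $Q=A-\hat A$ and $\eta=\Phi-\hat\Phi$. The action is $S[\phi]+\delta_B\Psi$, supplemented by sources $K$ and $K_c$ for the BRS variations of $\phi$ and of the ghost $c$. Here $\delta_B\bar c=B$, $\delta_B\hat\phi=\Omega$, and

$$
\Psi=\int\bar c\cdot\Big(\mathbf J\,\hat D_\mu Q_\mu+\mathbf m\,\eta-\tfrac12\,\mathbf J B\Big).\tag{2.1}
$$

The operators $\mathbf J=\mathbf J^T$ and $\mathbf m$ depend covariantly on $\hat\phi$ and not on the quantum fields. Writing $\Phi$ as a real four-vector with antisymmetric generators $T^a$, the usual BFG [14] is

$$
\mathbf J=1/\xi_Q,\qquad(\mathbf m\eta)^a=\chi^a\equiv g_a\,(T^a\hat\Phi)\cdot\eta .\tag{2.2}
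$$

Since $\Psi$ is bilinear in the quantum fields, one-particle irreducible (1PI) loop graphs have no external $B$ legs. They depend on $\bar c$ only through $\tilde K=K-\delta\Psi/\delta\phi$.

Let $\Gamma[\phi;\hat\phi]=S[\phi]+O(\hbar)$ be the 1PI functional with $B$, the ghosts and the sources set to zero. The background effective action $\widehat\Gamma[\phi]=\Gamma[\phi;\phi]$ is gauge invariant. The vacuum $\phi_v$ is fixed by $\delta\Gamma/\delta\phi=0$ at $\phi=\hat\phi=\phi_v$.

Any change of $\Psi$ is BRS exact, whether it comes from $\mathbf J$, $\mathbf m$ or $\hat\phi$. The extended Slavnov–Taylor identity [15] therefore gives

$$
\delta\Gamma=X^i\,\frac{\delta\Gamma}{\delta\phi^i}\,,\tag{2.3}
$$

where $X^i=O(\hbar)$ is the 1PI function with insertions of $\delta\Psi$ and $\delta_B\phi^i$. Now move the background along a straight line from $\phi$ to $\phi_v$, and compensate each step by $\delta\phi=-X$. This leaves $\Gamma$ unchanged, so

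$$
\widehat\Gamma[\phi]=\Gamma[\Lambda(\phi);\phi_v],\qquad\Lambda(\phi)=\phi+O(\hbar),\qquad\Lambda(\phi_v)=\phi_v .\tag{2.4}
$$

The map $\Lambda$ is invertible. Being built from 1PI functions, it has no one-particle poles.

The bosonic quadratic part of $\Gamma[\phi;\phi_v]$ defines four matrix-valued functions of $k^2$:

$$
\tfrac12\,Q_\mu\big(\Gamma_T\,\delta_{\mu\nu}-J\,k_\mu k_\nu\big)Q_\nu-(\partial\cdot Q)\,m\,\eta+\tfrac12\,\eta\,\Gamma_S\,\eta .\tag{2.5}
$$

By the Slavnov–Taylor identity, this form is invariant under $\delta Q_\mu=u\,\partial_\mu\theta$ and $\delta\eta=-w\,\theta$. Here $u=1+O(\hbar)$ and $w$ are the 1PI source–ghost functions. With $r=wu^{-1}$, the invariance reads

$$
m\,r=\Gamma_T-k^2J,\qquad\Gamma_S\,r=k^2m^T .\tag{2.6}
$$

Consequently, the spin-zero part of (2.5) equals $\frac12\tilde\eta\,\Gamma_S\,\tilde\eta$, with $\tilde\eta=\eta-r\,\partial\cdot Q/k^2$. Differentiating (2.3) twice at the vacuum then gives

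$$
\delta\Gamma_T=Y_T^T\,\Gamma_T+\Gamma_T\,Y_T,\qquad\delta\Gamma_S=Y_S^T\,\Gamma_S+\Gamma_S\,Y_S,\tag{2.7}
$$

with $Y_T$ and $Y_S$ free of poles. Thus the zeros of $\det\Gamma_T$, and those of $\det\Gamma_S$ at $k^2\neq0$, do not depend on $\mathbf J$ and $\mathbf m$. They are the physical poles [16]. The same argument applies to the fermions.

## 3 Unphysical thresholds at two loops

In this section we locate the $WW$ branch point of the PT self-energy. Following [5, 6], we identify the PT beyond one loop with the BFG at $\xi_Q=1$.

Consider the $SU(2)$ Higgs model with Dirac doublets of invariant mass $m_f<M/2$, where $M=gv/2$. The $W$ pole is at $s_W=M^2+\delta M^2$, with ${\rm Im}\,\delta M^2=-M\Gamma_W$. We use

$$
D_\mu=\partial_\mu+gA^a_\mu T^a,\qquad T^aT^b=-\tfrac14\delta^{ab}+\tfrac12\epsilon^{abc}T^c,\qquad\eta=He_0+2G^aT^ae_0,
$$

where $e_0$ is a unit vector.

Take $\hat\Phi=ve_0$ and a transverse $\hat A$ of momentum $q$. Define $\mathcal A_\mu\theta=g\hat A_\mu\times\theta$ and $\mathcal F_{\mu\nu}=[\hat D_\mu,\hat D_\nu]$. For $\xi_Q=1$, the Lagrangian quadratic in the bosonic fluctuations is

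$$
\begin{aligned}
\mathcal L_2={}&\tfrac12Q_\mu\big[(M^2-\hat D^2)\delta_{\mu\nu}-2\mathcal F_{\mu\nu}\big]Q_\nu+\tfrac12(\hat D_\mu\eta)^2+\tfrac12M^2G^2+\tfrac12M_H^2H^2\\
&-M\,Q_\mu\cdot\mathcal A_\mu G+gM\,H\,Q_\mu\cdot\hat A_\mu .
\end{aligned}\tag{3.1}
$$

Let $\kappa^2=4M^2-s$. The singularity at $\kappa=0$ comes from a pinch at which two lines each carry momentum $q/2$ [17]. Near it, the relative three-momentum is of order $\kappa$ and the relative energy of order $\kappa^2/M$. The loop measure therefore counts as $\kappa^5$, each pinched propagator as $\kappa^{-2}$, and each factor $k\cdot\hat A$ as $\kappa$.

The vertices coming from $\hat D^2$, including those of the ghosts, contain $k\cdot\hat A$. The leading singularity thus comes from the $\mathcal FQQ$ and $Q\mathcal AG$ vertices. We insert these vertices $V$ in $-\frac14{\rm Tr}\,[(k^2+M^2)^{-1}V]^2$ and use ${\rm tr}\,\mathcal A_\mu\mathcal A_\mu=-2g^2\hat A^2$. Their contributions to the transverse function $\widehat\Gamma_T$ are $8g^2s\,I$ and $-2g^2M^2I$, respectively, where

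$$
I=\int\!\frac{d^dk}{(2\pi)^d}\,\frac1{(k^2+M^2)[(k+q)^2+M^2]}=\text{regular}-\frac{\kappa}{32\pi M}+O(\kappa^3).\tag{3.2}
$$

The leading one-loop singularity is therefore that of $30g^2M^2I$, namely $C\kappa$ with $C=-15g^2M/16\pi$.

If the branch point moves to $4M^2+\delta s_0$, then

$$
C\sqrt{4M^2+\delta s_0-s}=C\kappa+\frac{C\,\delta s_0}{2\kappa}+\dots\tag{3.3}
$$

So $\delta s_0$ can be read off from the two-loop coefficient of $1/\kappa$. The only physical threshold nearby is $4s_W$, and (iii) demands

$$
\delta s_0=4\,\delta M^2 .\tag{3.4}
$$

By the counting above, a two-loop term $1/\kappa$ requires three pinched propagators in one loop. This means a self-energy insertion on one of the two lines. Vertex corrections give $O(\kappa)$, and two successive pinched loops give $O(\kappa^2)$.

Bosonic insertions are real on the mass shell, since their thresholds lie at $2M$ and $M+M_H$. Tadpoles and counterterms are real too. Hence ${\rm Im}\,\delta s_0$ comes from the fermion loop alone. It leaves the $G$ line unchanged and modifies the $Q$ line by

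$$
-\frac{\Pi_f(k^2)}{(k^2+M^2)^2}\,t_{\mu\nu}(k),\qquad t_{\mu\nu}=\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2},\qquad{\rm Im}\,\Pi_f(-M^2)=-M\Gamma_W .\tag{3.5}
$$

Equation (3.4) would follow if every line received this insertion with $t_{\mu\nu}$ replaced by the identity. At the pinch $k$ is parallel to $q$, and the comparison is elementary.

- For the magnetic vertex, $\mathcal F_{\mu\rho}\mathcal F_{\nu\rho}\propto q_\mu q_\nu\hat A^2+q^2\hat A_\mu\hat A_\nu$. Its contraction with $t_{\mu\nu}$ is one half of its trace.
- For the $Q\mathcal AG$ vertex, $\hat A_\mu t_{\mu\nu}\hat A_\nu=\hat A^2$, but only one of the two lines receives the insertion.

Each contribution has exactly half the required size. Therefore

$$
\boxed{\;{\rm Im}\,\delta s_0^{\rm PT}=-2M\Gamma_W,\qquad\text{whereas (iii) requires}\quad{\rm Im}\,\delta s_0=-4M\Gamma_W.\;}\tag{3.6}
$$

The reason is that the pair responsible for the square root consists of one physical $W$ and one unphysical mode. At one loop they cannot be told apart. At two loops the first acquires a width and the second does not.

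Real $O(g^2)$ changes of the constants in (2.2) add only real insertions, so they cannot alter (3.6). Complex values would destroy the reality in the Euclidean region on which the DR rests. This proves (A).

The Standard Model is affected in the same way. The background photon has the same magnetic coupling to $W^\pm$, and a loop of massless fermions is transverse. Hence (3.6) holds for the part of the two-loop PT photon self-energy that is proportional to the number of light doublets.

## 4 The dressed Feynman gauge

The failure just found arises because $\xi_Q=1$ cancels the $k_\mu k_\nu$ and mixing terms of (2.5) only at tree level. In this section we cancel them to all orders, while keeping background gauge invariance.

Let $n^a=\hat\Phi^\dagger\tau^a\hat\Phi$, and let $y$ be the unit vector along hypercharge in the gauge algebra. We introduce the covariant structures

$$
\begin{aligned}
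P_i:&\quad 1_{SU(3)},\quad1_{SU(2)},\quad1_{U(1)};\qquad ny^T+yn^T,\quad nn^T,\\
L_j:&\quad{\rm Re}\text{ and }{\rm Im}\text{ of}\quad\hat\Phi^\dagger\tau^a\eta,\quad y\,\hat\Phi^\dagger\eta;\qquad n^a\,\hat\Phi^\dagger\eta .
\end{aligned}\tag{4.1}
$$

We call the structures before the semicolons *hard* and the others *soft*.

The unbroken symmetry allows five entries in $J$: gluon, $WW$, $\gamma\gamma$, $\gamma Z$ and $ZZ$. It allows six in $m$: two charged ones, and $(\gamma,Z)\times(G^0,H)$. In the vacuum, the five $P_i$ and the six $L_j$ are linearly independent, so they form bases for these matrices. We set

$$
\mathbf J=\tfrac12\sum_i\big\{P_i,\,J_i(-\hat D^2)\big\},\qquad\mathbf m\,\eta=\sum_jm_j(-\hat D^2)\,L_j .\tag{4.2}
$$

The functions $J_i$ and $m_j$ are held fixed when the background varies, so $\Psi$ is background gauge invariant. They are determined, in $d$ dimensions, by

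$$
\boxed{\;\mathbf J\big|_{\hat\phi=\phi_v}=J(k^2),\qquad\mathbf m\big|_{\hat\phi=\phi_v}=m(k^2),\;}\tag{4.3}
$$

where $J$ and $m$ are the form factors of (2.5), computed with this same gauge fixing. We refer to (4.2) and (4.3) as the *dressed Feynman gauge*.

Equation (4.3) has exactly one solution as a series in $\hbar$. At tree level, $\Gamma=S$ does not depend on the gauge fixing, and (4.3) gives (2.2) with $\xi_Q=1$. Beyond tree level, the kernels enter $\Gamma$ only inside loops. The order-$n$ terms of $\phi_v$, $J$ and $m$ therefore involve the kernels only through order $n-1$, and (4.3) is an explicit recursion. In particular, $\widehat\Gamma$ coincides with the PT at one loop.

We can now compute the full quantum propagators. Add the gauge-fixing terms to (2.5) and substitute $B=B'+\partial\cdot Q+J^{-1}m\eta$. The $k_\mu k_\nu$ and mixing terms cancel, leaving

$$
\tfrac12Q_\mu\Gamma_TQ_\mu+\tfrac12\eta\,(\Gamma_S+m^TJ^{-1}m)\,\eta-\tfrac12B'JB' .\tag{4.4}
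$$

Because $\bar c$ enters only through $\tilde K$, the inverse ghost propagator is $k^2Ju+mw$. By (2.6), this equals $\Gamma_Tu$. With $\Delta_T=\Gamma_T^{-1}$, we obtain

$$
\begin{aligned}
\langle Q_\mu Q_\nu\rangle&=\delta_{\mu\nu}\Delta_T,&\qquad\langle c\,\bar c\rangle&=u^{-1}\Delta_T,\\
\langle\eta\,\eta\rangle&=\Gamma_S^{-1}-\frac{r\,\Delta_T\,r^T}{k^2},&\qquad\langle B'B'\rangle&=-J^{-1},
\end{aligned}\tag{4.5}
$$

and the mixed propagators vanish. To verify the scalar entry, multiply it by the kernel in (4.4) and use two consequences of (2.6):

$$
m\,\Gamma_S^{-1}=r^T/k^2,\qquad(\Gamma_S+m^TJ^{-1}m)\,r=m^TJ^{-1}\Gamma_T .
$$

Its apparent poles at $k^2=0$ cancel, since the scalar kernel in (4.4) is invertible there at tree level.

The factors $J^{-1}$, $u^{-1}$ and $r$ are power series in 1PI functions and have no poles. Together with (2.7), this gives the central property of the construction: *every pole of every full propagator, including those of the ghosts and the would-be Goldstone bosons, is at the position of a physical pole.*

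## 5 Analyticity and renormalization

The gauge fixing (4.2) is non-local, and its kernels grow logarithmically. In this section we show that the standard structure nevertheless survives.

We start with a simple observation. In the vacuum background, a kernel is a function of the momentum of one line, and by (4.3) it is itself a form factor of lower order. After repeated substitution, $J$ and $m$ are, at each order, finite sums of ordinary two-point Feynman integrals.

We now prove two statements by induction on $n$.

- **(a)** Through $n$ loops, the 1PI functional is made finite by renormalizing the parameters of $S$ and rescaling the fields.
- **(b)** Through order $n$, the functions $J_i$ and $m_j$ are finite as $\epsilon\to0$. For every $\lambda>0$ and sufficiently small $|\epsilon|$, their $l$-th derivatives at large $k^2$ obey

$$
f^{(l)}=O\big((k^2)^{\lambda-l}\big)\quad\text{(hard)},\qquad f^{(l)}=O\big((k^2)^{\lambda-l-1}\big)\quad\text{(soft)}.\tag{5.1}
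$$

Both are trivial for $n=0$. Assume them for $n-1$.

*Power counting.* With $V=-\hat D^2+\partial^2$, the background vertices generated by a kernel are given by

$$
f(-\hat D^2)=\sum_{l\ge0}f[k_0^2,\dots,k_l^2]\;V_{01}V_{12}\cdots V_{l-1,l}\,,\tag{5.2}
$$

where $f[\dots]$ is the divided difference. It is an average of $f^{(l)}/l!$ over the convex hull of its arguments.

Background fields do not propagate, so the $k_i$ differ only by external momenta. By (5.1), each term of (5.2) thus has the ultraviolet degree of a local vertex of the same dimension, up to an arbitrarily small power. Every momentum derivative lowers this degree by one.

In the soft structures, the extra factor $1/k^2$ compensates one factor $n^a$. The only structure not accounted for is $nn^T$. We replace it temporarily by an independent covariant external field $\sigma$ of dimension two, with $\delta_B\sigma=\Omega_\sigma$. All vertices then have dimension at most four, with the following assignments:

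| Fields | Dimension |
|---|---|
| $A,\ \Phi,\ \hat\phi,\ c,\ \bar c$ | $1$ |
| $\psi,\ K_\psi$ | $3/2$ |
| $B,\ K_A,\ K_\Phi,\ K_c,\ \Omega,\ \sigma$ | $2$ |
| $\Omega_\sigma$ | $3$ |

Once its subdivergences are subtracted, an $n$-loop graph becomes convergent after sufficiently many differentiations with respect to the external momenta [18]. Kernels on external $\bar c$ legs are contained in $\tilde K$. Hence the $n$-loop divergence $\Gamma_{\rm div}$ is a *local*, background-invariant functional of $\phi,c,\tilde K,K_c,\hat\phi,\Omega,\sigma$ and $\Omega_\sigma$, of dimension at most four.

*Form of the counterterms.* We have $\mathcal S\,\Gamma_{\rm div}=0$, where $\mathcal S$ is the linearized Slavnov–Taylor operator. Written in terms of $\tilde K$, this operator is local and makes no reference to $\mathbf J$ or $\mathbf m$. It contains $\sigma$ only through $\int\Omega_\sigma\,\delta/\delta\sigma$.

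Let $\mathcal H=\int\sigma\,\delta/\delta\Omega_\sigma$. The anticommutator $\{\mathcal S,\mathcal H\}$ counts the powers of $\sigma$ and $\Omega_\sigma$. The part $\Gamma_p$ of $\Gamma_{\rm div}$ with $p>0$ such powers therefore equals $\mathcal S\mathcal H\Gamma_p/p$.

Now $\mathcal H\Gamma_p$ has dimension at most three and contains $\sigma$. Having ghost number $-1$, it also contains a source, of dimension at least $3/2$. These conditions are incompatible, so $\Gamma_p=0$. We may therefore restore $\sigma=nn^T$.

For the remainder we use the result of Section 5 of [13], which allows Abelian factors. A local, background-invariant functional of ghost number zero that is annihilated by $\mathcal S$ is a gauge-invariant local functional of $\phi$ plus $\mathcal S\Upsilon$, with $\Upsilon$ local and background invariant. That paper assumes a local gauge condition, but this algebraic statement involves only $\mathcal S$, and locality of $\Gamma_{\rm div}$ has been established above.

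The gauge-invariant term renormalizes $S$. By power counting, $\Upsilon$ is a combination of $\tilde K_AQ$, $\tilde K_\Phi\eta$, $\tilde K_\Phi\hat\Phi$, $K_\psi\psi$ and $K_cc$. These generate field rescalings, which proves (a).

*Closing the induction.* By (a), $J$ and $m$ are finite at order $n$. Being ordinary Feynman integrals, they have differentiable large-momentum expansions in integer powers of $1/k^2$, multiplied by powers of $(k^2)^{-\epsilon}$ [19].

The leading terms come from the region where all lines are hard. Any other region has at least two soft lines attached to the hard subgraph, which costs a factor $1/k^2$. Soft kernels on hard lines cost the same factor, by (5.1).

The leading term of $J$ is thus computed with all dimensionful parameters set to zero, and it is invariant under the full gauge group. The leading term of $m$ is covariant and linear in the vacuum value of $\hat\Phi$. These are precisely the hard structures of (4.1), which proves (b). Requirement (v) follows.

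*Renormalization group.* Let $Q_0=Z^{1/2}Q$ and $\eta_0=Z_\eta^{1/2}\eta$, and rescale $B$ and $\bar c$ like $Q$. The spans of the structures (4.1) are preserved by these rescalings and by that of $\hat\Phi$. So $\Psi$ keeps its form, with

$$
\mathbf J_0=Z^{-1/2}\,\mathbf J\,Z^{-1/2},\qquad\mathbf m_0=Z^{-1/2}\,\mathbf m\,Z_\eta^{-1/2}.\tag{5.3}
$$

The form factors in (2.5) transform in exactly the same way. Equation (4.3) therefore holds for the bare quantities as well. By uniqueness of its solution, the bare kernels, and with them the bare $\widehat\Gamma$, depend only on the bare parameters of $S$.

Background invariance gives $g_0\hat A_0=\mu^\epsilon g\hat A$. With $g$ the diagonal matrix of gauge couplings, we conclude that

$$
\Big(\mu\frac{\partial}{\partial\mu}+\sum_i\beta_i\frac{\partial}{\partial x_i}\Big)\,g\,\widehat\Gamma_T^{-1}\,g=0,\tag{5.4}
$$

where the $x_i$ are the couplings and masses of $S$. No derivative with respect to a GFP appears. The $\beta_i$ are the usual minimal-subtraction functions, because observables are the same functions of the bare parameters for every $\Psi$.

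*Analyticity.* In the parametric representation of a two-point integral, $k^2$ enters through $k^2U(\alpha)+\sum\alpha_im_i^2$, with $U\ge0$. The kernels are therefore analytic off the negative $k^2$ axis. Since they grow at most logarithmically,

$$
f(k^2)=f(k_*^2)+\int_0^\infty\!dz\,\rho_f(z)\Big[\frac1{z+k^2}-\frac1{z+k_*^2}\Big]\tag{5.5}
$$

for any $k_*^2>0$. The vertices (5.2) are then superpositions of chains of ordinary propagators of squared mass $z$.

Every graph for a background two-point function is thus a superposition of ordinary graphs with non-negative squared masses. It is analytic in the $s$ plane cut along $s\ge0$. By the power counting above, it grows no faster than $|s|^{1+\lambda}$, so two subtractions suffice. This proves (ii).

## 6 Unitarity and gauge invariance

In this section we verify the remaining requirements.

*Thresholds.* Sum the self-energy insertions on every internal line, including the two-point vertices generated by the kernels. A two-point function is then a series of skeleton graphs. Their lines are the propagators (4.5) and the full fermion propagators. Their vertices are polynomial or of the form (5.2).

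A normal threshold arises when all the lines of a cut separating the two external legs are at singular points $k^2=-\mu_i^2$. It lies at $s=(\sum_i\mu_i)^2$ [2, 17].

We show that every $\mu_i$ is a sum of physical pole masses. The proof is by induction on the order at which a threshold first appears, for all 1PI two-point functions together. A line can be singular in three ways.

1. It has a pole. By Section 4, this is at a physical position.
2. It has a branch point of one of the 1PI functions from which it is built. That threshold appears at a lower order, so it is physical.
3. It belongs to a chain in (5.2), with squared mass $z$. The $s$-dependent singularities approach the $z$ contour in (5.5) from the same side. They can therefore pinch only against a singular point of $\rho_f$, which is a threshold of $J$ or $m$ of lower order.

All normal thresholds are therefore physical. In the BFG with $\xi_Q=1$, it is the first step that fails.

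*Position of the pole.* Differentiating (2.4) twice at the vacuum gives

$$
\widehat\Gamma_T=\Lambda_T^T\,\Gamma_T\,\Lambda_T,\tag{6.1}
$$

where $\Lambda_T=1+O(\hbar)$ is the transverse part of $\delta\Lambda/\delta\phi$. The scalar sector obeys an analogous relation. By (2.7), the zeros of the determinants are the physical poles, which is (vi).

*Resummability.* The $S$-matrix does not depend on $\Psi$, and it is generated by the tree graphs of $\Gamma[\phi;\phi_v]$. By (2.4), $\widehat\Gamma$ differs from this functional by an invertible change of variables without one-particle poles. Its tree graphs, with any gauge fixing for the background field, therefore give the same $S$-matrix, as in the local case [14].

The lines of these trees are the inverses of the two-point functions of $\widehat\Gamma$, that is, complete Dyson chains. This proves (i) and supplies the embedding required by (iii).

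*Ward identities.* The functional $\widehat\Gamma$ is gauge invariant at each loop order, so its vertex functions obey the classical WIs. This is the property from which Denner and Dittmaier derive the WIs of Dyson-summed amplitudes at finite order, and the equivalence theorem [20]. Equation (4.3) contains no GFP, and (5.4) gives the running of the coupling. Hence (iv) holds, and the proof of (B) is complete.

## 7 The electroweak case at two loops

In this section we compute the term that must be added to the two-loop PT self-energy in the model of Section 3. The calculation provides an independent check of (3.6).

Custodial symmetry leaves a single structure in each line of (4.1). Write the renormalized one-loop form factors of the Feynman gauge as

$$
J=1+j(k^2),\qquad m=M\,[1+\omega(k^2)] .
$$

The genuine two-loop graphs are the same in both schemes. The difference is the first-order variation of the one-loop functional

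$$
\Gamma_1=\tfrac12{\rm Tr}\ln(S''+F^\dagger F)-{\rm Tr}\ln(FR),\qquad F=\mathbf J^{1/2}\hat D\cdot Q+\mathbf J^{-1/2}\mathbf m\,\eta .\tag{7.1}
$$

Here $R\theta=(\hat D\theta,\,-g\theta^aT^a\hat\Phi)$ is the gauge generator, and $F$ is regarded as an operator on $(Q,\eta)$. At lowest order $F=-R^\dagger$, and

$$
\delta F=-\tfrac12\,j\,R^\dagger+(\omega-j)\,\chi ,\tag{7.2}
$$

with $j$ and $\omega$ evaluated at $-\hat D^2$.

Define

$$
N=R^\dagger R=M^2-\hat D^2,\qquad\mathcal G=(S''+RR^\dagger)^{-1},\qquad\mathcal E=S''R .
$$

These obey $\mathcal GR=(R-\mathcal G\mathcal E)N^{-1}$. Using this identity and its transpose, we find

$$
\begin{aligned}
\delta\Gamma_1&={\rm Tr}\big[\delta F\,(RN^{-1}-\mathcal GR)\big]={\rm Tr}\big[\delta F\,\mathcal G\,\mathcal E\,N^{-1}\big]\\
&=\tfrac12{\rm Tr}\big[jN^{-2}(\mathcal E^\dagger\mathcal G\mathcal E-R^\dagger\mathcal E)\big]+{\rm Tr}\big[(\omega-j)N^{-1}\chi\,\mathcal G\,\mathcal E\big].
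\end{aligned}\tag{7.3}
$$

By gauge invariance, $\mathcal E$ is linear in the classical field equations. Its part of second order in $\hat A$ contributes a constant times $\int\delta S/\delta H$. This is a shift of the Higgs field, and it disappears when the vacuum is readjusted.

To first order, $\mathcal E$ has only the vector component $\mathcal E_\mu=(q^2+M^2)\mathcal A_\mu$. From (3.1), to the accuracy needed,

$$
-R^\dagger\mathcal E=\mathcal E_\mu\hat D_\mu,\qquad\mathcal E^\dagger\mathcal G\mathcal E=-\mathcal E_\mu N^{-1}\mathcal E_\mu,\qquad\chi\,\mathcal G\,\mathcal E=-M^2N^{-1}\mathcal A_\mu N^{-1}\mathcal E_\mu .\tag{7.4}
$$

Let $h(k^2)=j(k^2)/(k^2+M^2)^2$ and $p=k+q$. By (5.2), the trace ${\rm Tr}[h(-\hat D^2)\,\mathcal E_\mu\hat D_\mu]$ equals ${\rm tr}(\mathcal E_\mu\mathcal A_\mu)$ times

$$
\int_k\Big\{h(k^2)+\frac{2k_\perp^2}{d-1}\,h[k^2,p^2]\Big\}=\int_k\Big\{h(k^2)-\int_0^1\!dx\;h\big(k^2+x(1-x)q^2\big)\Big\}.\tag{7.5}
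$$

Here $\int_k=\int d^dk/(2\pi)^d$, and $k_\perp$ is the part of $k$ orthogonal to $q$. For the second form, we wrote $h[k^2,p^2]=\int_0^1dx\,h'(xp^2+(1-x)k^2)$, shifted $k$, and integrated by parts.

Collecting terms, with ${\rm tr}\,\mathcal A_\mu\mathcal A_\mu=-c_Ag^2\hat A^2$ and $c_A=2$, we obtain the complete two-loop difference:

$$
\boxed{\begin{aligned}
\widehat\Gamma_T-\widehat\Gamma_T^{\rm PT}=-c_Ag^2(q^2+M^2)\int_k\Big\{&h(k^2)-\int_0^1\!dx\;h\big(k^2+x(1-x)q^2\big)\\
&+\frac{(M^2-q^2)\,j(k^2)-2M^2\omega(k^2)}{(k^2+M^2)^2\,(p^2+M^2)}\Big\}.
\end{aligned}}\tag{7.6}
$$

This one-loop integral is ultraviolet finite. Its prefactor vanishes on the mass shell, in agreement with (vi).

We now examine its fermionic part at threshold. There $\omega=0$ and $j(-M^2)=-\delta M_f^2/M^2$, where $\delta M_f^2=\Pi_f(-M^2)$. Only the last term of (7.6) behaves as $1/\kappa$, and its scalar integral is $-\frac12\,\partial I/\partial M^2$. At $q^2=-4M^2$ it gives

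$$
-2g^2\,(-3M^2)\,(5M^2)\Big(-\frac{\delta M_f^2}{M^2}\Big)\Big(-\frac12\frac{\partial I}{\partial M^2}\Big)=15\,g^2M^2\,\delta M_f^2\,\frac{\partial I}{\partial M^2}.\tag{7.7}
$$

The physical displacement of $30g^2M^2I$ requires the coefficient $30$. In Section 3 we found that the PT supplies $15$. Equation (7.7) is exactly the missing half.

## 8 The case of QCD

In this section we evaluate (7.6) for an unbroken theory. Its derivation applies with $M=0$ and with $c_A$ the adjoint Casimir of the gauge group.

For $j=(k^2)^{-\nu}$ and $d=4$, the angular average of $q^2/p^2$ is $1/\max(1,k^2/q^2)$. In units of $(q^2)^{-\nu}/16\pi^2$, the first and third terms of (7.6) together give $1/[\nu(1+\nu)]$. The second gives the same factor times $-\int_0^1dx\,[x(1-x)]^{-\nu}$. The sum is

$$
\frac1{\nu(1+\nu)}\Big[1-\frac{\Gamma(1-\nu)^2}{\Gamma(2-2\nu)}\Big]=-2+\Big(\frac{\pi^2}6-2\Big)\nu+O(\nu^2).\tag{8.1}
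$$

Let $a_s=g^2/16\pi^2$. A constant $j=-\delta\xi_Q$ corresponds to $\nu=0$, and gives $\delta\widehat\Gamma_T=-2c_Aa_sq^2\,\delta\xi_Q$. This agrees with the known one-loop dependence $-\frac14(\xi_Q-1)(\xi_Q+7)\,c_Aa_sq^2$ [4], which is a second check of (7.6).

For $n_f$ massless quarks in the $\overline{\rm MS}$ scheme, the conventional Feynman-gauge form factor is

$$
j(k^2)=a_s\Big[\gamma\ln\frac{k^2}{\mu^2}-\frac{31}9c_A+\frac{10}9n_f\Big],\qquad\gamma=\frac53c_A-\frac23n_f .\tag{8.2}
$$

The logarithm is generated by $-\partial/\partial\nu$ at $\nu=0$. Hence

$$
\widehat\Gamma_T-\widehat\Gamma_T^{\rm PT}=c_Aa_s^2\,q^2\Big[2\gamma\ln\frac{q^2}{\mu^2}+\Big(\frac{\pi^2}6-2\Big)\gamma-\frac{62}9c_A+\frac{20}9n_f\Big].\tag{8.3}
$$

By (5.4), the coefficient of $a_s^2q^2\ln(q^2/\mu^2)$ in $\widehat\Gamma_T$ is the two-loop coefficient $b_2$ of the $\beta$ function. Equation (8.3) then shows that the PT, with renormalized $\xi_Q=1$, has $b_2-2c_A\gamma$ instead. Without quarks this is $8c_A^2$ in place of $\frac{34}3c_A^2$.

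The mismatch is the effect of the running GFP discussed in [8]. The single term (7.6) thus removes both this defect and the unphysical threshold.

## 9 Issues of uniqueness

In this section we state what is, and what is not, fixed by the construction.

The result does not depend on the gauge from which one starts. Choose any BFG, compute $J$ and $m$, use them as the new kernels, and repeat. By the recursion of Section 4, each step fixes one more order. After $n$ steps, $\widehat\Gamma$ through $n$ loops retains no memory of the initial GFP. No reference value of the GFP and no normalization point is needed, in contrast with [8].

This is GFP independence in the operational sense in which it holds for the PT: a definite rule returns the same function from every starting gauge. It does not make an off-shell function an observable.

We do not claim that (i)–(vi) alone single out our self-energy. Equation (4.3) fixes the kernels in the vacuum, and (4.2) is a minimal covariant continuation away from it. Other continuations are possible. By (2.3), they change $\widehat\Gamma$ by a field redefinition that starts at two loops.

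The one-loop uniqueness argument of [1] presupposes an all-order extension of the PT that obeys a homogeneous RG equation. According to Section 8, the extension with renormalized $\xi_Q=1$ does not have this property. Equation (5.4) provides one that does.

## 10 Conclusions

The absence of unphysical thresholds in the one-loop PT rests on a tree-level degeneracy between the gauge boson and its unphysical partners. We have shown that the width lifts this degeneracy, and that the two-loop PT self-energy is affected: its $WW$ branch point acquires only half of the physical imaginary part.

Imposing the Feynman form on the dressed propagators restores the degeneracy to all orders. The resulting two-point functions are resummable, analytic and multiplicatively renormalizable. They obey the classical WIs, define RG-invariant effective charges, and have only physical poles and thresholds. The six requirements of [1], previously met together at one loop, are thereby met at every order. In the two models worked out here, the change from the PT at two loops is the finite one-loop integral (7.6).

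The results are perturbative and, for chiral fermions, the all-order statements are conditional on (R). As in the one-loop PT, the unphysical modes are made degenerate with the physical ones and are not eliminated, so positivity of the spectral functions is not implied.
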